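\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{defi*}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

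\title{Tori over number fields and the Northcott property\\ for special values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove finiteness theorems for the leading coefficient at $s=0$ of Artin $L$-functions, with no bound on the dimension. For a torus, this coefficient is a Weil-étale Euler characteristic which generalizes $hR/w$. Outside a finite set of base fields, we show that its absolute value is at least the twentieth root of the absolute conductor, for every Artin representation. Only finitely many tori over these fields therefore have a bounded special value. Over the remaining fields, such as $\QQ$, we obtain finiteness for simple tori whose Galois group has no classical composition factor of large rank. For simple tori over $\QQ$ with compact real points, no condition on the Galois group is needed. The proofs use the classification of finite simple groups and the recent zero-free half-plane for Hecke $L$-functions. They assume neither Artin's conjecture nor the Riemann hypothesis.
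\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Results}

\paragraph{The size of a special value.}
Let $K$ be a number field and $T$ a torus over $K$ with character group $M$. Denote by $L_K(T,s)$ the Artin $L$-function of $M\otimes\CC$. By work of Tran \cite{Tran} and A.~Morin \cite{Morin21}, its leading coefficient $L_K^\ast(T,0)$ is, up to sign, the Weil-étale Euler characteristic of the direct image of $M$ on $\mathrm{Spec}(\mathcal O_K)$. For $T=\GG_m$ this Euler characteristic is $h_KR_K/w_K$. In \cite{Morin22}, Morin treats $s=1$ for tamely ramified $M$. There the formula also has an additive part, a discriminant, which the functional equation removes.

These formulas express the special value through class groups and regulators, but do not say how large it is. For imaginary quadratic fields, that question is the class number problem of Gauss. We study it for tori of arbitrary dimension, in the following form: are there only finitely many $T$ for which $|L_K^\ast(T,0)|$ is below a given bound? Following Pazuki--Pengo \cite{PP}, we call this the Northcott property.

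Some restriction is necessary, since $|L_\QQ^\ast(\GG_m^n,0)|=2^{-n}$. One can exclude some base fields, or consider only simple tori. We do both in turn.

\begin{defi*}
Let $\rho$ be an Artin representation of $K$ of dimension $n$ and conductor $\mathfrak f(\rho)$, and let $D_K$ be the absolute value of the discriminant of $K$. The absolute conductor of $\rho$ is
\[
Q(\rho):=D_K^{\,n}\,N\mathfrak f(\rho).
\]
We say that $\rho$ has a large special value if $|L_K^\ast(\rho,0)|\geq Q(\rho)^{1/20}$.
\end{defi*}

\paragraph{Almost all base fields.}
\begin{introthm}[see §\ref{subsec:proofs}]\label{thmA}
There is an absolute constant $C_0>1$ with the following properties.
\begin{enumerate}
\item Over any number field, an irreducible Artin representation $\rho$ with $Q(\rho)^{1/\dim\rho}\geq C_0$ has a large special value.
\item If $D_K\geq C_0$, every Artin representation of $K$ has a large special value.
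\item For every $B$, there are up to isomorphism only finitely many pairs $(K,T)$, with $D_K\geq C_0$ and $T$ a nontrivial torus over $K$, such that $|L_K^\ast(T,0)|\leq B$.
\end{enumerate}
\end{introthm}

For instance, if $D_K\geq C_0$, then every finite extension $L/K$ satisfies
\[
\frac{h_LR_L}{w_L}\geq \Big(\frac{D_L}{D_K}\Big)^{1/20}\,\frac{h_KR_K}{w_K}.
\]

\paragraph{All base fields.}
We say that a finite group has \emph{classical rank at most $k$} if none of its composition factors is a classical group of rank greater than $k$. Solvable groups, symmetric groups and Weyl groups have bounded classical rank.

\begin{introthm}[see §\ref{subsec:proofs}]\label{thmB}
Fix $k$, and consider the pairs $(K,\rho)$ formed by a number field and an irreducible Artin representation whose image has classical rank at most $k$.
\begin{enumerate}
\item All but finitely many of them have a large special value.
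\item For every $B$, only finitely many of them satisfy $|L_K^\ast(\rho,0)|\leq B$.
\end{enumerate}
Consequently, up to isomorphism there are only finitely many pairs $(K,T)$ such that $T$ is $K$-simple, the Galois group of its splitting field has classical rank at most $k$, and $|L_K^\ast(T,0)|\leq B$.
\end{introthm}

\paragraph{Compact tori.}
When there is no regulator, the special value formula itself lets us remove the hypothesis on the Galois group.

\begin{introthm}[see §\ref{subsec:compact}]\label{thmC}
For every $B$, there are up to isomorphism only finitely many $\QQ$-simple tori $T$ with $T(\RR)$ compact and $|L_\QQ(T,0)|\leq B$.
\end{introthm}

We do not prove the Northcott property for all simple tori over $\QQ$. By Theorems \ref{thmA} and \ref{thmB}, an infinite family violating it would have bounded root conductor and classical composition factors of unbounded rank.

\paragraph{Permutation characters.}
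By the functional equation, we have to compare $Q(\rho)^{1/2}$ with the Gamma factors and with $L_K^\ast(\rho,1)$. All three can be of exponential size in $n$, so numerical constants matter. The usual tool for this comparison is the positivity in the explicit formula. It is not available for $L_K(\rho,s)$, which might have poles, but it is available for Dedekind zeta functions.

We therefore compare the character of a primitive finite linear group with permutation characters, in two ways. Proposition \ref{prop:majorant} is a coarse comparison, valid for every group, which controls the large primes in the Euler product. Proposition \ref{prop:domination} is a sharp comparison, valid in bounded classical rank, which controls the small primes and the conductor together.

Besides classical results, the only analytic input is Theorem \ref{thm:zerofree}, a zero-free half-plane for Hecke $L$-functions. It comes from preprints of 2026, and we use it as a black box.

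\subsection{Comparison with other works}

\paragraph{\cite{PP}} Pazuki--Pengo prove the Northcott property for $\zeta_K^\ast(0)$, that is for $T=\GG_m$ with $K$ varying. They also prove it to the left of the critical strip for pure motives of bounded dimension whose $L$-functions have the expected analytic properties. We work at the edge of the strip and do not bound the dimension. Their result at $s=0$ rests on Zimmert's regulator bound \cite{Zimmert}, of which Friedman--Skoruppa \cite{FS} gave a relative version. Theorem \ref{thmA} is a bound of this kind for all tori, but for the whole Euler characteristic and not for the regulator alone.

\paragraph{\cite{Tsimerman}, \cite{UY}, \cite{CLZ}} Tsimerman and Ullmo--Yafaev prove estimates of Brauer--Siegel type for tori of fixed dimension. Cho--Lemke Oliver--Zaman give effective bounds at $s=1$ for general Artin $L$-functions. For Dedekind zeta functions, see also the recent work of Banks \cite{Banks}. The hard case for us is a different one: the dimension grows while the root conductor stays bounded.

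\paragraph{\cite{Stark}, \cite{Odlyzko}, \cite{TV}, \cite{JR}} Lemma \ref{lem:basic} is the inequality used by Stark and Odlyzko to bound discriminants. The idea of paying for the small Euler factors with their contribution to this inequality is that of Tsfasman--Vlăduţ. Bounding a conductor by means of an auxiliary nonnegative character goes back to Odlyzko, and Jones--Roberts do so with permutation characters for individual groups. Our contribution is to construct such characters uniformly in the group, with enough precision to control the special value.

\subsection{Notations}

\paragraph{Fields}
We write $d=[K:\QQ]$. The letter $\fp$ denotes a finite prime of $K$. For a real place $v$, we write $c_v$ for a complex conjugation at $v$. A star denotes the leading Laurent coefficient.

\paragraph{Groups}
We write $\EE$ for the average over a finite set, and $\langle\phi\rangle:=\EE_{g\in G}\,\phi(g)$ for a function $\phi$ on a finite group $G$. We put $x^g=g^{-1}xg$ and $[g,x]=g^{-1}x^{-1}gx$. A representation is \emph{primitive} if it is irreducible and not induced from a proper subgroup. If $g$ acts on a vector space $V$, then $\nu_V(g)$ is the codimension of its fixed space. We have $\nu_V([g,x])\leq 2\nu_V(g)$.

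\paragraph{Constants}
The letters $c$ and $C$ denote positive absolute constants which may change from line to line. Implied constants are absolute unless stated otherwise.

\section{Permutation characters and sums over primes}

\subsection{Definitions}

Let $\rho$ be an irreducible Artin representation of $K$, with dimension $n$, character $\chi$ and image $G=\Gal(L/K)$. We put
\[
\tau:=\chi/n,\qquad \Lambda:=\frac1n\log Q(\rho),\qquad \Lambda_1:=\Lambda+1.
\]
Note that $\Lambda\geq\log D_K$.

Let $\phi$ be a class function on $G$, and let $G_0\supset G_1\supset\cdots$ be the ramification groups at a prime above $\fp$. We denote by $\phi(\fp^m)$ the average of $\phi$ on the coset $\mathrm{Frob}_\fp^m\,G_0$, and we put
\[
a_\fp(\phi):=\sum_{i\geq0}\frac{|G_i|}{|G_0|}\,\EE_{g\in G_i}\big(\phi(1)-\phi(g)\big),\qquad
\lambda(\phi):=\phi(1)\log D_K+\sum_\fp a_\fp(\phi)\log N\fp .
\]
Thus $\lambda(\tau)=\Lambda$, and $\lambda(\ind_H^G1)=\log D_{L^H}$ by the conductor-discriminant formula.

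\begin{defi}
A class function $\phi$ is effective if it is a linear combination, with nonnegative real coefficients, of permutation characters $\ind_H^G1$. An effective $\phi$ is $\kappa$-controlled if
\[
\phi(1)\leq\kappa\qquad\text{and}\qquad \phi(1)-\phi(g)\leq\kappa\,(1-|\tau(g)|)\quad\text{for all } g\in G.
\]
\end{defi}

Products of effective functions are effective. The average of $\tau$ on a subgroup is real and is at most the average of $|\tau|$. Hence
\begin{equation}\label{eq:controlled}
\lambda(\phi)\leq\kappa\Lambda\qquad\text{if $\phi$ is $\kappa$-controlled.}
\end{equation}

\subsection{The basic inequality}

\begin{lem}\label{lem:basic}
Let $\phi$ be effective and $1<\sigma\leq2$. Then
\[
\sum_{\fp,m}\phi(\fp^m)\frac{\log N\fp}{N\fp^{m\sigma}}\leq\frac{\lambda(\phi)}2+\frac{2\langle\phi\rangle}{\sigma-1}.
\]
There is an absolute $\sigma_0\in(1,2]$ such that, for $\sigma\leq\sigma_0$, the inequality remains true after subtracting
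\[
1.205\,d\,\phi(1)+0.345\sum_{v\text{ real}}\phi(c_v)
\]
from the right hand side.
\end{lem}

\begin{proof}
By linearity we can suppose $\phi=\ind_H^G1$. Put $F=L^H$, of signature $(r_1,r_2)$. Then $\langle\phi\rangle=1$ and the left hand side is $-\zeta_F'/\zeta_F(\sigma)$. Let $\Gamma_\RR(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\CC(s)=2(2\pi)^{-s}\Gamma(s)$. By the Hadamard factorization, the logarithmic derivative at $\sigma$ of
\[
s(s-1)D_F^{s/2}\Gamma_\RR(s)^{r_1}\Gamma_\CC(s)^{r_2}\zeta_F(s)
\]
is the sum of $\mathrm{Re}\,(\sigma-z)^{-1}$ over the nontrivial zeros $z$, so it is nonnegative. This gives
\[
-\frac{\zeta_F'}{\zeta_F}(\sigma)\leq\frac12\log D_F+\frac2{\sigma-1}+r_1\frac{\Gamma_\RR'}{\Gamma_\RR}(\sigma)+r_2\frac{\Gamma_\CC'}{\Gamma_\CC}(\sigma).
\]
The last two logarithmic derivatives are negative on $[1,2]$. Their values at $1$ are $-1.554\ldots$ and $-2.415\ldots$. Finally $r_1=\sum_v\phi(c_v)$ and $r_1+2r_2=d\phi(1)$, so that $1.55r_1+2.41r_2=1.205\,d\phi(1)+0.345r_1$.
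\end{proof}

Let $y\geq1$ and take $\sigma=1+1/y$. For effective $\phi$ we obtain
\begin{equation}\label{eq:mertens}
\sum_{N\fp^m\leq e^y}\phi(\fp^m)\frac{\log N\fp}{N\fp^m}\leq e\Big(\frac{\lambda(\phi)}2+2\langle\phi\rangle y\Big),
\end{equation}
and therefore
\begin{equation}\label{eq:block}
\sum_{e^{y/2}<N\fp^m\leq e^y}\frac{\phi(\fp^m)}{mN\fp^m}\leq\frac{3\lambda(\phi)}y+11\langle\phi\rangle.
\end{equation}

\section{Comparison of a primitive character with permutation characters}

In this section $G\subset\GL_n(\CC)$ is a finite primitive group, which we take to be unitary, and $\tau$ is its character divided by $n$. We denote by $Z$ its center and put
\[
Y:=\log(3|G/Z|).
\]

\subsection{Normal subgroups}

By Clifford's theorem, $\CC^n$ is isotypic under every normal subgroup of $G$. In particular, abelian normal subgroups are contained in $Z$. The generalized Fitting subgroup is the central product of the groups $O_r(G)$ and of the components (the subnormal quasisimple subgroups). It contains its centralizer \cite[31.13]{Aschbacher}, so this centralizer is $Z$.

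By P.~Hall's theorem \cite[23.9]{Aschbacher}, a nonabelian $R=O_r(G)$ is the central product of a cyclic and an extraspecial group. Thus $V=R/Z(R)$ is an $\FF_r$-vector space with a $G$-invariant symplectic form, given by the commutator. \emph{In the following, $R$, $r$ and $V$ always refer to such a subgroup.}

For a component $P$ we put $h(P):=\log|P/Z(P)|$. Let $E$ be the product of the components. The group $G/Z$ embeds in the product of $\mathrm{Aut}(E/Z(E))$ and of the groups of automorphisms of the various $R$ which are trivial on $Z(R)$. The latter have order at most $|V|\,|\GL(V)|$. Hence, for $M\geq2$:
\begin{equation}\label{eq:order}
\text{if all $r$, all $\dim V$, all $h(P)$ and the number of components are $\leq M$, then $Y\leq M^C$.}
\end{equation}

\begin{lem}\label{lem:average}
Let $U$ be a unitary operator and $H$ a finite unitary group on the same space. Let $\tr$ be the trace divided by the dimension. Then
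\[
|\tr U|^2\leq\EE_{x\in H}\tr\,[U,x],\qquad\text{and}\qquad 1-\mathrm{Re}\tr\,[U,x]\leq4(1-|\tr U|)\quad\text{for }x\in H.
\]
\end{lem}

\begin{proof}
We use the norm $\|A\|^2=\tr(A^\ast A)$. The operator $U_0=\EE_x\,x^{-1}Ux$ is the orthogonal projection of $U$ on the commutant of $H$, which contains the identity. So $|\tr U|^2\leq\|U_0\|^2=\tr(U^{-1}U_0)$. For the second inequality, choose a scalar $z$ of modulus $1$ with $\|U-z\|^2=2(1-|\tr U|)$, and use $\|[U,x]-1\|\leq2\|U-z\|$.
\end{proof}

\begin{lem}\label{lem:extraspecial}
Put $\pi_R(g):=|C_R(g)|/|R|$.
\begin{enumerate}
\item The function $\pi_R$ is effective, and $|\tau(g)|^2\leq\pi_R(g)\leq r^{-\nu_V(g)}$.
\item The $G$-module $V$ is semisimple. Its simple constituents have dimension at least $2$ and multiplicity at most $2$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $|R|\pi_R$ is the character of the conjugation action on $R$. An element of $R\setminus Z(R)$ is conjugate to a nontrivial scalar multiple of itself, so $\tau$ vanishes on it. On the subgroup $\{x\in R:[g,x]\in Z(R)\}$, of index $r^{\nu_V(g)}$, the map $x\mapsto[g,x]$ is a homomorphism to the scalars with kernel $C_R(g)$. Hence $\EE_{x\in R}\,\tau([g,x])$ is $0$ or $\pi_R(g)$, and the first point follows from Lemma \ref{lem:average}.

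The preimage in $R$ of a totally isotropic submodule is abelian and normal, so there is no nonzero such submodule. Thus every submodule is nondegenerate. It has even dimension and has an orthogonal complement.

Let $W$ be a simple constituent of multiplicity $m$, and put $f=\dim\mathrm{End}_G(W)$. The invariant bilinear forms on $W$ form a space of dimension $f$. For an element of $\Hom_G(W,V)$, having totally isotropic image therefore amounts to $f$ homogeneous quadratic equations in $mf$ variables over $\FF_r$. By the Chevalley--Warning theorem, $m\leq2$.
\end{proof}

\subsection{Components}

Let $P$ be a component. The restriction of $\CC^n$ to $P$ is a multiple of a faithful irreducible representation $\sigma_P$. If $g$ normalizes $P$, its action on $P$ is implemented by a unitary operator $U$ on the space of $\sigma_P$, unique up to a scalar. With $\tr$ the normalized trace, we put
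\[
t_P(g):=\begin{cases}|\tr U|&\text{if $g$ normalizes $P$,}\\ (\dim\sigma_P)^{-1/2}&\text{otherwise.}\end{cases}
\]
We have $\CC^n=(\bigotimes_P\sigma_P)\otimes\CC^{e}$ for some $e$, and $g$ acts by a tensor product of unitary maps which permutes the factors $\sigma_P$. A cycle of length $l\geq2$ on factors of dimension $b$ contributes at most $b^{1-l}\leq b^{-l/2}$ to the absolute value of the normalized trace. Hence
\begin{equation}\label{eq:tensor}
|\tau(g)|\leq\prod_Pt_P(g).
\end{equation}

We will use the classification of finite simple groups, together with the following results. In the first two, $P$ is quasisimple of Lie type over $\FF_q$, $\psi$ is a nontrivial irreducible character of $P$, and $y\in P\setminus Z(P)$.
\begin{itemize}
\item (Gluck \cite{Gluck}) We have $|\psi(y)|/\psi(1)\leq\min(1-c,\,Cq^{-1/4})$.
\item (Larsen--Shalev--Tiep \cite[thm.~1.2.1]{LST}) Suppose $P$ is classical. Let $s$ be the support of $y$, that is the codimension of the largest eigenspace of a lift of $y$ on the natural module over $\overline\FF_q$. Then $|\psi(y)|/\psi(1)\leq q^{-\sqrt s/481}$.
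\item (Guralnick--Saxl \cite{GS}) A simple group of Lie type is generated by a number of conjugates of any nontrivial element which is bounded in terms of the rank only.
\end{itemize}
Alternating groups are treated in Lemma \ref{lem:alternating}.

\begin{lem}\label{lem:components}
Let $P$ be a component and suppose that $g\in G$ does not centralize $P$.
\begin{enumerate}
\item We have $\dim\sigma_P\geq c\,h(P)^{1/3}$.
\item We have $1-t_P(g)\geq c/h(P)$. If $P$ is of Lie type, then $1-t_P(g)\geq c$.
\item If $P$ is of Lie type over $\FF_q$ and $g$ normalizes $P$, then $t_P(g)^2\leq h(P)^{-1/2}+Cq^{-1/4}$.
\end{enumerate}
Moreover, every $g\in G\setminus Z$ satisfies $1-|\tau(g)|\geq c/Y$.
\end{lem}

\begin{proof}
The first point follows from Jordan's theorem with Schur's bound, which gives $h(P)\leq C(\dim\sigma_P)^3$.

The second is clear if $g$ does not normalize $P$. Suppose that it does. Since $P$ is perfect, $\{x\in P:[g,x]\in Z(P)\}$ is a proper subgroup. For groups of Lie type, the second point then follows from Gluck's bound and the second inequality of Lemma \ref{lem:average}. For alternating groups of large degree it follows from Lemma \ref{lem:alternating}. Only finitely many groups remain.

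If the above subgroup has index $i$, then $|P/Z(P)|\leq i!\leq e^{i^2}$. The third point thus follows from Gluck's bound and the first inequality of Lemma \ref{lem:average}.

Finally, an element outside $Z$ fails to centralize some $P$ or some $R$. We conclude by \eqref{eq:tensor} or by Lemma \ref{lem:extraspecial}.
\end{proof}

We now introduce two kinds of effective functions.

\paragraph{One component.}
Let $\Omega$ be a finite $N_G(P)$-set on which $C_G(P)$ acts trivially. For $g\in N_G(P)$, let $f_\Omega(g)$ be the proportion of the points of $\Omega$ fixed by $g$. Put $f_\Omega(g)=0$ for other $g$, and
\[
\pi_\Omega(g):=\EE_{x\in G}\,f_\Omega(g^x).
\]
This is the proportion of fixed points on the induced $G$-set, so it is effective and $\pi_\Omega(1)=1$. If all orbits of $P$ on $\Omega$ have at least $b$ elements, then $\langle\pi_\Omega\rangle\leq1/b$. By \eqref{eq:tensor},
\begin{equation}\label{eq:transfer}
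\text{if }1-f_\Omega\leq\kappa(1-t_P)\text{ on $G$, then }1-\pi_\Omega\leq\kappa(1-|\tau|).
\end{equation}

\paragraph{All components.}
Suppose $G$ has $u\geq1$ components, and let $\pi_E(g)$ be the proportion of them centralized by $g$. This is a positive combination of the characters $\ind_{C_G(P)}^G1$. The centralizer of $j$ distinct components has index at least $60^j$. Hence
\begin{equation}\label{eq:many}
\langle\pi_E^{\,j}\rangle\leq60^{-j}+j^2/u.
\end{equation}

\subsection{The coarse comparison}

\begin{prop}\label{prop:majorant}
There are absolute constants $t_0>0$ and $C_1$ with the following property. Suppose $0<t\leq t_0$ and $\log Y\geq t^{-1/2}$. Then there is an $\exp(C_1\log^2t)$-controlled effective function $\phi$ such that
\[
|\tau|\leq t+\phi\qquad\text{and}\qquad\langle\phi\rangle\leq t.
\]
\end{prop}

\begin{proof}
For the first inequality it suffices that $\phi(g)\geq1$ whenever $|\tau(g)|\geq t$. Put $\ell=\log(1/t)$ and $M=t^{-100}$. Throughout, $t$ is taken small enough. Since $Y$ exceeds any fixed power of $M$, it follows from \eqref{eq:order} that one of three cases occurs.

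\medskip\noindent\emph{Case 1: some $R$ has $r\geq M$ or $\dim V\geq M$.}
Take $\phi=t^{-2}\pi_R$. By Lemma \ref{lem:extraspecial}, it is $2t^{-2}$-controlled and is at least $1$ where $|\tau|\geq t$. It remains to bound $\langle\pi_R\rangle=\EE_{x\in R}\,|x^G|^{-1}$ by $t^3$. Noncentral elements of $R$ have at least $r$ conjugates, which settles the case $r\geq M$.

Suppose $\dim V\geq M$. Let $V'=\bigoplus V_j$ be a quotient of $V$ containing each simple constituent once, so that $\dim V'\geq M/2$. Put $d_j=\dim V_j\geq2$. A vector $v=(v_j)$ generates a submodule of dimension $b(v)=\sum_{v_j\neq0}d_j$, so its orbit has at least $b(v)$ elements. We have
\[
\EE_v\,2^{-b(v)}\leq\prod_j(r^{-d_j}+2^{-d_j})\leq2^{-\dim V'/2}\leq2^{-M/4}.
\]
Thus $b(v)\geq M/8$ outside a proportion $2^{-M/8}$ of the vectors, and $\langle\pi_R\rangle\leq2^{-M/8}+8/M\leq t^3$.

\medskip\noindent\emph{Case 2: there are $u\geq M^2$ components, all with $h(P)<M$.}
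Take $\phi=2\pi_E^{\,j}$ with $j=\lceil\ell\rceil$. Then $\langle\phi\rangle\leq t$ by \eqref{eq:many}. By \eqref{eq:tensor} and Lemma \ref{lem:components}, an element which fails to centralize exactly $i$ components has $|\tau|\leq(1-c/M)^i$. So $\phi$ is $CM$-controlled. If $|\tau(g)|\geq t$, then $i\leq CM\ell$ and $\phi(g)\geq2(1-C\ell/M)^j\geq1$.

\medskip\noindent\emph{Case 3: some component has $h(P)\geq M$.}
If $|\tau(g)|\geq t$, every conjugate $g'$ of $g$ has $t_P(g')\geq t$, and hence normalizes $P$ by Lemma \ref{lem:components}(1). In view of \eqref{eq:transfer}, we can take $\phi=\pi_\Omega/\beta$ as soon as $\Omega$ and $\beta\geq\exp(-C\ell^2)$ satisfy:
\begin{itemize}
\item[(a)] $f_\Omega(g)\geq\beta$ for all $g\in N_G(P)$ with $t_P(g)\geq t$;
\item[(b)] the orbits of $P$ on $\Omega$ have at least $1/(\beta t)$ elements;
\item[(c)] $1-f_\Omega\leq C(1-t_P)$ on $G$.
\end{itemize}

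If $P/Z(P)=A_m$, then $m\geq t^{-50}$. We take $\Omega=\{1,\dots,m\}$ and $\beta=t/3$, and apply Lemma \ref{lem:alternating}.

Otherwise $P$ is of Lie type over some $\FF_q$, and (c) holds for any $\Omega$ by Lemma \ref{lem:components}(2). If $q\geq t^{-10}$, Lemma \ref{lem:components}(3) shows that $t_P(g)\geq t$ forces $g$ to centralize $P$. We take $\Omega=N_G(P)/C_G(P)$ and $\beta=1$.

There remains the case $q<t^{-10}$. Then $P$ is classical, with a natural module $W$ of dimension $D\geq t^{-40}$ over $\FF_q$ or $\FF_{q^2}$. Let $\Omega$ be the set of points and hyperplanes of $\mathbb P(W)$ in the linear case, and the set of singular (or isotropic) points in the other cases. The automorphism group of $P$ acts on $\Omega$. For $\omega\in\Omega$, the orbits of the stabilizer $P_\omega$ on $\Omega\setminus\{\omega\}$ are determined by type and by incidence or orthogonality with $\omega$. Each of them has at least $2^{D/2}$ elements.

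Let $g\in N_G(P)$ with $t_P(g)\geq t$. By Lemma \ref{lem:average}, at least a proportion $t^2/2$ of the $x\in P$ satisfy $|\tau([g,x])|\geq t^2/2$. By the theorem of Larsen--Shalev--Tiep, such a commutator has support $s\leq C\ell^2/\log^2q$. As $s<D/2$, its largest eigenspace $W'$ is defined over the field of $W$. By Warning's theorem, $W'$ contains at least $|W'|/q^2$ singular vectors. So $[g,x]$ fixes a proportion at least $q^{-2s-4}\geq\exp(-C\ell^2)$ of $\Omega$. Therefore
\[
x(g\omega)=g(x\omega)
\]
holds for a proportion at least $\exp(-C\ell^2)$ of the pairs $(\omega,x)\in\Omega\times P$.

On the other hand, fix $\omega$ with $g\omega\neq\omega$ and let $x$ run over a left coset of $P_\omega$. Then $g(x\omega)$ is constant, while $x(g\omega)$ is equidistributed on a set of at least $2^{D/2}$ elements. It follows that
\[
f_\Omega(g)+2^{-D/2}\geq\exp(-C\ell^2).
\]
Since $D\geq t^{-40}$, this gives (a) and (b) with $\beta=\frac12\exp(-C\ell^2)$.
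\end{proof}

\subsection{The sharp comparison}

\begin{prop}\label{prop:domination}
Let $0<\varepsilon<1$ and $k\geq1$. Suppose that $G$ has classical rank at most $k$, and that $|G/Z|$ is large enough in terms of $\varepsilon$ and $k$. Then there is an effective function $\pi$ such that
\[
\pi(1)=1,\qquad\langle\pi\rangle\leq\varepsilon,\qquad(1-\varepsilon)(1-\pi)\leq1-|\tau|.
\]
\end{prop}

We will twice use the following observation, obtained by passing to the normal core. A composition factor of a subgroup of index $i$ in a finite group is a composition factor of that group, or has order at most $i!$.

\begin{proof}
In this proof, ``large'' and ``bounded'' are meant in terms of $\varepsilon$, $k$ and the bounds obtained in the previous steps.

\medskip\noindent\emph{Step 1: a large component.}
Suppose $h(P)$ is large. Then $t_P\leq\varepsilon$ outside $N_G(P)$. If $P/Z(P)=A_m$, take $\Omega=\{1,\dots,m\}$. Otherwise $P$ is of Lie type and of bounded rank, so $q$ is large, and we take $\Omega=N_G(P)/C_G(P)$. Lemma \ref{lem:alternating} in the first case, and Lemma \ref{lem:components}(3) in the second, give $(1-\varepsilon)(1-f_\Omega)\leq1-t_P$. By \eqref{eq:transfer}, $\pi=\pi_\Omega$ works.

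\medskip\noindent\emph{Step 2: many components.}
The components now have bounded order. So there is a fixed $\theta<1$ such that an element failing to centralize exactly $i$ components has $|\tau|\leq\theta^i$. Suppose the number $u$ of components is large. Take $\pi=\pi_E^{\,j}$, with $j$ fixed such that $60^{-j}\leq\varepsilon/2$. Then $\langle\pi\rangle\leq\varepsilon$ by \eqref{eq:many}. The last inequality is clear if $i=0$ or $\theta^i\leq\varepsilon$. For the boundedly many other values of $i$ we have $1-\pi\leq ij/u\leq1-\theta$.

\medskip\noindent\emph{Step 3: reduction to linear groups over finite fields.}
By \eqref{eq:order}, we can now suppose that some $R$ has $r\geq\varepsilon^{-2}$ or has $\dim V$ large. In the first case, the indicator function of the normal subgroup $C_G(R)$ works, by Lemma \ref{lem:extraspecial}.

Suppose then that $r<\varepsilon^{-2}$ and that $\dim V$ is large. Fix an integer $s$ with $2^{-s/2}\leq\varepsilon$. Since $|\tau|\leq2^{-\nu_V/2}$ and $1/4<1-2^{-1/2}$, it suffices to find an effective $\pi$, factoring through the image of $G$ in $\GL(V)$, such that
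\begin{equation}\label{eq:goal}
\pi(1)=1,\qquad\langle\pi\rangle\leq\varepsilon,\qquad\pi(g)\geq3/4\ \text{ whenever }\nu_V(g)\leq s.
\end{equation}
As $V$ is semisimple, we can write $V=W_1\oplus\dots\oplus W_u$, where $G$ permutes the blocks $W_i$ and the stabilizer of each block acts primitively on it.

\medskip\noindent\emph{Step 4: many blocks.}
Suppose $u$ is large. Let $\pi_0(g)$ be the proportion of the blocks fixed pointwise by $g$. This function is effective, $1-\pi_0$ is subadditive, and $\pi_0\geq1-2\nu_V/u$. We claim that $S=\{g:\pi_0(g)\geq1-\varepsilon/24\}$ has density at most $\varepsilon/2$ in $G$.

Suppose not. The set $S$ is symmetric and contains $1$. It generates a normal subgroup $N$ of index at most $2/\varepsilon$, each element of which is a product of at most $6/\varepsilon$ elements of $S$. Hence $\pi_0\geq3/4$ on $N$. A block which is not fixed pointwise by $N$ is fixed pointwise by at most half of the elements of $N$. Averaging over $N$, we find that $N$ fixes pointwise at least half of the blocks, so $\dim V^N\geq u/2$. But $V^N$ is a semisimple $G/N$-module with multiplicities at most $2$, so $\dim V^N\leq2|G/N|\leq4/\varepsilon$. This is a contradiction.

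Now fix $j$ with $(1-\varepsilon/24)^j\leq\varepsilon/2$. Then $\pi=\pi_0^{\,j}$ satisfies \eqref{eq:goal}.

\medskip\noindent\emph{Step 5: a large block.}
Finally $u$ is bounded, and some block $W$ has large dimension. Let $H\subset\GL(W)$ be the image of its stabilizer. It is primitive and has bounded classical rank. Every $g\in G$ with $\nu_V(g)\leq s$ stabilizes $W$, since otherwise $\nu_V(g)\geq\dim W$.

Suppose first that no nontrivial element of $H$ has $\nu_W\leq s$. The pointwise stabilizer of $W$ has index at least $|H|\geq\dim W$ in $G$. The proportion of fixed points on its cosets then satisfies \eqref{eq:goal}.

Suppose now that there is such an element. Taking a commutator if necessary, we find $y\neq1$ in the generalized Fitting subgroup of $H$ with $\nu_W(y)\leq2s$. Abelian normal subgroups of $H$ are cyclic, and their nontrivial elements fix no nonzero vector. By Hall's theorem, each $O_p(H)$ has cyclic center and cyclic derived subgroup. If $y$ were in the Fitting subgroup, then a power of $y$, or its commutator with another element, would be a nontrivial element of one of these cyclic groups. This would give $\dim W\leq4s$, which is false.

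So $y$ fails to centralize some component $P$ of $H$, and a commutator gives $z\in P\setminus Z(P)$ with $\nu_W(z)\leq4s$. The module $W$ is isotypic under the product of the components, so $W^P=0$. Generating $P$ thus requires at least $\dim W/4s$ conjugates of $z$. By the theorem of Guralnick--Saxl, $P/Z(P)=A_m$ with $m$ large.

Fix a prime $p>\max(8s+1,\varepsilon^{-2})$. We claim that every $g\in H$ with $\nu_W(g)\leq s$ normalizes $P$ and moves fewer than $3p$ of the $m$ points. Suppose not. Then we can choose $p$ points such that the preimage $A\subset P$ of their alternating group commutes with $A^g$: either $A^g$ lies in another component, or it has disjoint support. For $x,x'\in A$ we then have $[x,x']=[[g,x],x']$, so that $\nu_W([x,x'])\leq4s$. A $p$-cycle is a commutator in $A_p$. After squaring, we obtain an element of $A$ of order $p\neq r$ with $\nu_W\leq4s$. It is conjugate to its $i$-th power for every nonzero square $i$ modulo $p$, so it has at least $(p-1)/2>4s$ eigenvalues different from $1$. This contradiction proves the claim.

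Let $N\subset G$ be the group of elements which stabilize $W$ and normalize $P$. By the claim, the proportion of fixed points on the $G$-set induced from the $N$-set $\{1,\dots,m\}$ satisfies \eqref{eq:goal}.
\end{proof}

\begin{rmk}
For the Weil representation of a symplectic group, the proportion of fixed vectors in the natural module is $|\tau|^2$ and not $|\tau|$. In large rank over a small field, we know no substitute for Proposition \ref{prop:domination}. This is the reason for the hypothesis in Theorem \ref{thmB}.
\end{rmk}

\section{The special value at \texorpdfstring{$s=1$}{s=1}}

The following theorem builds on the zero-free half-plane of OpenAI \cite{OpenAI}. It is due to Cureton--Thorner (see the introduction of \cite{Liu}), and is contained in the main theorem of Liu \cite{Liu}, who obtains a larger half-plane.

\begin{thm}\label{thm:zerofree}
The $L$-function of a Hecke character of finite order of any number field has no zero with $\mathrm{Re}\,s>31/32$.
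\end{thm}

From now on $\rho$ is a primitive Artin representation of $K$, and we keep the notations of the two previous sections. We put $\delta=1$ if $\rho$ is trivial and $\delta=0$ otherwise.

\begin{lem}\label{lem:size}
Put $A_L:=|G|^2\log(3D_L)$. Then $\log A_L\leq CY\Lambda_1$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:components}, the fixed space of a nontrivial subgroup of $G$ has codimension at least $cn/Y$. Therefore
\[
b_\fp:=\sum_{i:\,G_i\neq1}\frac{|G_i|}{|G_0|}\leq CY\,a_\fp(\tau),\qquad\text{hence}\qquad\sum_\fp b_\fp\log N\fp\leq CY\Lambda.
\]
The conductor exponent at $\fp$ of any representation of $G$ is at most $b_\fp$ times its dimension. Applied to the regular representation, this gives $\log D_L\leq C|G|Y\Lambda$. Applied to linear characters, it shows that $G/G'$ is a quotient of a narrow ray class group whose modulus has norm at most $e^{CY\Lambda}$. Minkowski's bounds give $\log(2^dh_K)\ll1+\log D_K$, so $\log|G/G'|\ll Y\Lambda_1$.

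Finally, $Z\cap G'$ consists of scalars of determinant $1$, so its order is at most $n\leq|G/Z|$. Thus $|G|\leq|G/Z|^2\,|G/G'|$.
\end{proof}

\begin{prop}\label{prop:truncation}
For every $\varepsilon>0$ there is $A\geq1$, depending only on $\varepsilon$, such that
\[
\frac1n\log|L_K^\ast(\rho,1)|\geq-\sum_{N\fp^m\leq e^{A\Lambda_1}}\frac{|\tau|(\fp^m)}{mN\fp^m}-\varepsilon-\delta\log(A\Lambda_1).
\]
\end{prop}

\begin{proof}
Put $J=C_2Y\Lambda_1$, with an absolute $C_2\geq1$ such that $J\geq\log A_L$. Put
\[
H(s):=\frac1n\frac{L_K'}{L_K}(\rho,s)+\frac\delta{s-1}.
\]

We first move to the right of $s=1$. For a cyclic subgroup $\Gamma\subset G$, let $\theta_\Gamma$ be the function equal to $|\Gamma|$ on the generators of $\Gamma$ and to $0$ elsewhere. Artin's identity $\chi=|G|^{-1}\sum_\Gamma\ind_\Gamma^G(\theta_\Gamma\chi)$ expresses $\tau$ as a combination of characters induced from linear characters $\psi$. The absolute values of the coefficients sum to at most $|G|^2$.

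By \cite[lem.~5.4, 5.6]{LO}, in the strip $63/64\leq\mathrm{Re}\,s\leq2$ the logarithmic derivative of $L(\psi,s)$, with its polar part at $1$ removed, is the sum of $(s-z)^{-1}$ over the zeros $z$ with $|\mathrm{Im}(s-z)|\leq1$, up to an error term. The error term and the number of these zeros are both $\ll\log(3D_L)\log(3+|\mathrm{Im}\,s|)$. By Theorem \ref{thm:zerofree}, $H$ is therefore holomorphic in this strip, and
\[
H(s)\ll A_L\log(3+|\mathrm{Im}\,s|).
\]
On the line $\mathrm{Re}\,s=1+1/J$, Lemma \ref{lem:basic} with $\phi=1$ gives $|H(s)|\leq4J$. The three lines theorem, applied to $H(s)/s$, now gives
\[
H(\sigma)\ll A_L^{64/J}J\ll J\qquad(1\leq\sigma\leq1+1/J).
\]
Put $\eta=\varepsilon_1/J$, with $\varepsilon_1\in(0,1)$ small in terms of $\varepsilon$. Integrating $H$ on $[1,1+\eta]$, we obtain
\begin{equation}\label{eq:shift}
\frac1n\log|L_K^\ast(\rho,1)|\geq-\sum_{\fp,m}\frac{|\tau|(\fp^m)}{mN\fp^{m(1+\eta)}}-\frac\varepsilon2+\delta\log\eta.
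\end{equation}
If $\delta=1$, then $Y=\log3$, so $\log\eta\geq-\log(A\Lambda_1)$ for $A$ large.

It remains to show that the terms with $N\fp^m>e^{A\Lambda_1}$ contribute at most $\varepsilon/2$ to \eqref{eq:shift}. For $j\geq1$, let $S_j$ be the contribution of the terms with $2^{j-1}\Lambda_1<\log N\fp^m\leq2^j\Lambda_1$. On this range
\[
N\fp^{-m\eta}\leq w_j:=\exp\Big(-\frac{\varepsilon_12^{j-1}}{C_2Y}\Big),\qquad\text{and we have}\qquad\sum_{j\geq1}w_j\ll1+\log(Y/\varepsilon_1).
\]
By \eqref{eq:block} with $\phi=1$, the sum of $1/(mN\fp^m)$ on the range is at most $13$.

Let $j_1$ be a large integer, and suppose first that $\log Y\geq j_1$. For $j\geq j_1$, apply Proposition \ref{prop:majorant} with $t=\min(j,\log Y)^{-2}$. By \eqref{eq:controlled} and \eqref{eq:block},
\[
S_j\leq w_j\big(24t+3\cdot2^{-j}\exp(4C_1\log^2j)\big).
\]
Hence
\[
\sum_{j\geq j_1}S_j\ll\frac1{j_1}+\frac{1+\log(Y/\varepsilon_1)}{\log^2Y}\ll\frac{1+\log(1/\varepsilon_1)}{j_1}.
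\]
We fix $j_1$, in terms of $\varepsilon$, so that this sum is at most $\varepsilon/2$.

Suppose now that $\log Y<j_1$. Then $Y$ is bounded in terms of $\varepsilon$. So there is $j_2\geq j_1$, depending only on $\varepsilon$, such that $\sum_{j\geq j_2}S_j\leq13\sum_{j\geq j_2}w_j\leq\varepsilon/2$. In both cases any sufficiently large $A\geq2^{j_2}$ works.
\end{proof}

\section{The special value at \texorpdfstring{$s=0$}{s=0} and the finiteness theorems}

\subsection{The main inequality}

Let $a$ and $b$ be the total multiplicities of the eigenvalues $1$ and $-1$ of the $c_v$, for $v$ real, and let $r_2$ be the number of complex places of $K$. The completed $L$-function is
\[
Q(\rho)^{s/2}\Gamma_\RR(s)^a\Gamma_\RR(s+1)^b\Gamma_\CC(s)^{nr_2}L_K(\rho,s),
\]
and its functional equation gives
\[
|L_K^\ast(\rho,0)|=Q(\rho)^{1/2}\,2^{-a}\pi^{-b}(2\pi)^{-nr_2}\,|L_K^\ast(\rho,1)|.
\]
Since $\frac12\log2\pi<0.919$ and $\frac12\log(\pi/2)<0.226$, we deduce
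\begin{equation}\label{eq:functional}
\frac1n\log|L_K^\ast(\rho,0)|\geq\frac\Lambda2-0.919\,d-0.226\sum_{v\text{ real}}|\tau(c_v)|+\frac1n\log|L_K^\ast(\rho,1)|.
\end{equation}

\begin{prop}\label{prop:main}
There are absolute constants $A\geq1$, $\sigma\in(1,\sigma_0]$ and $\varepsilon_0\in(0,10^{-4}]$ with the following property. Let $\rho$ be primitive, and let $\phi$ be an effective function with $\phi(1)=1$ and $(1-\varepsilon_0)(1-\phi)\leq1-|\tau|$. Then
\[
\frac1n\log|L_K^\ast(\rho,0)|\geq0.055\,\Lambda+0.04-\frac{2\langle\phi\rangle}{\sigma-1}-\delta\log(A\Lambda_1).
\]
\end{prop}

\begin{proof}
We first choose the constants. Let $A$ be given by Proposition \ref{prop:truncation} for $\varepsilon=0.01$. Put $\varepsilon_0=10^{-4}/A$, and choose $X$ with $9A/\log X\leq0.002$. Then choose $\sigma\in(1,\sigma_0]$ such that, for all integers $2\leq N\leq X$,
\begin{equation}\label{eq:local}
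-\log\Big(1-\frac1N\Big)\leq0.88\,\frac{\log N}{N^\sigma-1}+\begin{cases}0.084&N=2,\\0&N\geq3.\end{cases}
\end{equation}
This is possible because the inequalities are strict at $\sigma=1$. Indeed, for $N=2$ we have $0.12\log2<0.084$. For $N=3$ we have $\log(3/2)<0.44\log3$. For $N\geq4$ we have $0.88\log N>1$ and $-\log(1-1/N)\leq1/(N-1)$.

The hypothesis on $\phi$ gives $|\tau|\leq\phi+\varepsilon_0$, and $\lambda(\phi)\leq\Lambda/(1-\varepsilon_0)$ by \eqref{eq:controlled}. Put $y=A\Lambda_1$. The right hand side of \eqref{eq:mertens} is at most $9A\Lambda_1$, both for $\phi$ and for the constant function $1$. In particular
\[
\varepsilon_0\sum_{N\fp^m\leq e^y}\frac1{mN\fp^m}\leq\frac{9\varepsilon_0A\Lambda_1}{\log2}\leq0.002\,\Lambda_1.
\]
Write $\phi=\sum_H\alpha_H\ind_H^G1$ with $\alpha_H\geq0$. Comparing the Dirichlet series of the $\log\zeta_{L^H}$, we have
\[
\sum_{N\fp^m\leq e^y}\frac{\phi(\fp^m)}{mN\fp^m}=\sum_H\alpha_H\sum_{N\fq^m\leq e^y}\frac1{mN\fq^m},
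\]
where $\fq$ runs over the primes of $L^H$. By \eqref{eq:mertens}, the primes with $N\fq>X$ contribute at most $9A\Lambda_1/\log X\leq0.002\,\Lambda_1$. To the others we apply \eqref{eq:local}, and then the second part of Lemma \ref{lem:basic}. The field $L^H$ has at most $[L^H:\QQ]$ primes of norm $2$, and $\sum_H\alpha_H[L^H:\QQ]=d$. Altogether,
\[
\sum_{N\fp^m\leq e^y}\frac{|\tau|(\fp^m)}{mN\fp^m}\leq0.004\,\Lambda_1+0.084\,d+0.88\Big(\frac{\lambda(\phi)}2+\frac{2\langle\phi\rangle}{\sigma-1}-1.205\,d-0.345\sum_v\phi(c_v)\Big).
\]

We insert this in Proposition \ref{prop:truncation} and \eqref{eq:functional}. We have $0.44\,\lambda(\phi)\leq0.441\,\Lambda$. Since $0.88\cdot0.345>0.226$, the terms attached to the real places contribute at least $-\varepsilon_0d$. The coefficient of $d$ is thus at least $1.0604-0.919-0.084-\varepsilon_0>0.057$, and we find
\[
\frac1n\log|L_K^\ast(\rho,0)|\geq0.055\,\Lambda+0.057\,d-0.014-\frac{2\langle\phi\rangle}{\sigma-1}-\delta\log(A\Lambda_1).\qedhere
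\]
\end{proof}

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{subsec:proofs}

We use two classical finiteness results. By Hermite's theorem and \cite{ABCZ}, there are only finitely many pairs $(K,\rho)$ with $\rho\neq0$ for which both $\dim\rho$ and $Q(\rho)$ are bounded. By the Jordan--Zassenhaus theorem, a given representation comes from only finitely many tori.

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Proposition \ref{prop:main} with $\phi=1$. There is an absolute $\Lambda_0\geq2$ such that the lower bound is at least $\Lambda/20$ whenever $\Lambda\geq\Lambda_0$. Put $C_0=e^{\Lambda_0}$. This proves the first point for primitive representations.

Any irreducible $\rho$ is induced from a primitive representation $\rho'$ of a finite extension $K'/K$. Then $\rho'$ has the same $L$-function and the same absolute conductor as $\rho$, and $\dim\rho'\leq\dim\rho$. The first point follows.

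The second point follows because $Q(\rho)^{1/\dim\rho}\geq D_K$, and because $Q$ and the special value are multiplicative in direct sums. In the third point, we get $C_0^{\dim T}\leq Q\leq B^{20}$, which bounds both the dimension and the absolute conductor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Write $\rho$ as induced from a primitive $\rho'$ over $K'$, and let $n$, $\Lambda$ and $G$ refer to $\rho'$. A given pair $(K',\rho')$ arises from only finitely many pairs $(K,\rho)$.

If $\Lambda\geq\Lambda_0$, then $\rho'$ has a large special value and $\Lambda\geq2$. Suppose $\Lambda<\Lambda_0$. Then $D_{K'}<C_0$, so $[K':K]$ is bounded. Hence the classical rank of $G$ is bounded in terms of $k$. Put $\varepsilon=\min(\varepsilon_0,(\sigma-1)/50)$.

If $|G/Z|$ is large, then $\delta=0$ and Proposition \ref{prop:domination} provides a function $\phi$ as in Proposition \ref{prop:main}, with $2\langle\phi\rangle/(\sigma-1)\leq0.04$. So $\rho'$ has a large special value. Moreover, the left hand side in Lemma \ref{lem:basic} is nonnegative, so $\lambda(\phi)/2\geq1.205-0.04$. By \eqref{eq:controlled}, we have again $\Lambda\geq2$.

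If $|G/Z|$ is bounded, then so are $n$ and $Q=e^{n\Lambda}$. This leaves finitely many pairs.

Thus, apart from finitely many exceptions, we have $|L_K^\ast(\rho,0)|\geq Q^{1/20}$ and $Q\geq e^{2n}$. The first inequality is the first point. The two together show that a bound on the special value bounds $Q$ and $n$, which gives the second point.

Finally, the representation attached to a $K$-simple torus is a sum of Galois conjugates of one irreducible $\rho$, and is determined by $\rho$. After discarding finitely many $(K,\rho)$, all these conjugates have a large special value. Then $|L_K^\ast(T,0)|\geq|L_K^\ast(\rho,0)|$, and we conclude by the second point.
\end{proof}

\subsection{Compact tori}\label{subsec:compact}

Let $T$ be a torus of dimension $n$ over $\QQ$, with character group $M$ and with $T(\RR)$ compact. Let $\mathcal T^\circ$ be its connected Néron model and $h=|T(\mathbb A_f)/T(\QQ)\mathcal T^\circ(\hat\ZZ)|$. We use the special value formula in its adelic form. The mass formula of \cite{Gross,GG} states that $h/|\mathcal T^\circ(\ZZ)|$ equals $2^{-n}L_\QQ(T,0)$ times the Tamagawa number of $T$. By Ono's formula \cite{Ono}, the Tamagawa number is at most $|H^1(\QQ,M)|$. Since $\mathcal T^\circ(\ZZ)$ is finite, we obtain
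\begin{equation}\label{eq:mass}
L_\QQ(T,0)\geq\frac{2^n}{|T(\QQ)_{tor}|\cdot|H^1(\QQ,M)|}.
\end{equation}

\begin{prop}\label{prop:compact}
If moreover $T$ is $\QQ$-simple and $n\geq2$, then
\[
\log L_\QQ(T,0)\geq\frac n8\log2-Cn^{2/3}\log n.
\]
\end{prop}

\begin{proof}
Let $G\subset\GL(M)$ be the image of the Galois group and $\chi$ the character of $M$. The $L$-function is invariant under isogeny, so we can suppose that $M$ is generated by one element as a $\ZZ[G]$-module.

Complex conjugation acts by $-1$, so $H^1(\QQ,M)=(M\otimes\QQ/\ZZ)^G\simeq(M/2M)^G$. No irreducible constituent of $\chi$ is real of degree one, and Frobenius--Schur indicators are at most $1$. Hence $\EE_g\,\chi(g^2)\leq n/2$, and some $g$ has at most $3n/4$ eigenvalues equal to $\pm1$. Filter $M$ by $g$-stable sublattices whose successive quotients are ideals in rings of cyclotomic integers. There are at most $7n/8$ such quotients. Each contributes at most $1$ to the dimension of $M/(2,g-1)M$, which is also the dimension of $(M/2M)^g$. Thus $|H^1(\QQ,M)|\leq2^{7n/8}$.

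The group $T(\QQ)_{tor}$ consists of the equivariant homomorphisms from $M$ to the roots of unity. Evaluation at the generator of $M$ shows that it is cyclic, say of order $w$, and that $M$ surjects equivariantly onto $\mu_w$. Choose $g\in G$ acting on $\mu_{p^a}$ by a primitive root for each odd prime power $p^a$ exactly dividing $w$, and by $5$ on the $2$-part.

The orders $e$ of the eigenvalues of $g$ satisfy $\sum_e\varphi(e)\leq n$, where $\varphi$ is Euler's function. As $\varphi(e)\geq\sqrt{e/2}$, there are $O(n^{2/3})$ of them, each at most $2n^2$. For an odd prime $p\mid w$, some eigenvalue reduces to a primitive root modulo $p$, so its order is $e=(p-1)p^j$. A given $e$ arises in this way from at most two primes, namely $e+1$ and the largest prime factor of $e$. So $w$ has $O(n^{2/3})$ prime factors, each $O(n^2)$. If $p^a\mid w$ with $a\geq2$, then $p^{a-2}$ divides the order of $g$, and hence one of the $e$. It follows that $\log w\ll n^{2/3}\log n$, and we conclude by \eqref{eq:mass}.
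\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Proposition \ref{prop:compact}, a bound on $L_\QQ(T,0)$ bounds $n$. It therefore bounds the order of the finite group $G\subset\GL_n(\ZZ)$, and Theorem \ref{thmB} applies.
\end{proof}

\appendix
\section{Character ratios of alternating groups}

We use two results on the irreducible characters $\chi_\mu$ of $S_m$, where $\mu$ is a partition of $m$ with conjugate $\mu'$.
\begin{itemize}
\item (Roichman \cite{Roichman}) There are absolute constants $b>0$ and $q<1$ such that, if $m>4$ and $g$ moves $s$ points, then $|\chi_\mu(g)|/\chi_\mu(1)\leq\max(\mu_1/m,\mu_1'/m,q)^{bs}$.
\item (Larsen--Shalev \cite{LS}) If $g$ has no fixed point, then $|\chi_\mu(g)|\leq\chi_\mu(1)^{1/2+o(1)}$ as $m\to\infty$, uniformly in $\mu$ and $g$.
\end{itemize}

\begin{lem}\label{lem:alternating}
Let $\varepsilon>0$, and let $m$ be large in terms of $\varepsilon$. Let $P$ be a component with $P/Z(P)=A_m$. Suppose that $g$ normalizes $P$ and induces a permutation moving $s$ points. Then
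\[
t_P(g)\leq1-(1-\varepsilon)\frac sm,\qquad\text{and}\qquad t_P(g)\leq\frac{m-s}{m-1}+2m^{-1/3}\quad\text{if }s\geq\frac m2.
\]
\end{lem}

\begin{proof}
We can suppose $s\geq2$. We first prove both inequalities for $t=|\chi_\mu(g)|/\chi_\mu(1)$, where $\chi_\mu(1)>1$.

For $j\geq4$, the only nonlinear irreducible characters of $S_{j+1}$ with a linear constituent on $S_j$ are those of $(j,1)$ and of its conjugate. That constituent occupies a fraction $1/j$ of the dimension. So for $s\geq4$, the nonlinear constituents of the restriction of $\chi_\mu$ to $S_s$ occupy a fraction at least $\prod_{j=s}^{m-1}(1-1/j)=(s-1)/(m-1)$. For $s$ large, their character ratios at $g$ are at most $s^{-1/3}$ by the bound of Larsen--Shalev. Hence
\[
1-t\geq(1-s^{-1/3})\,\frac{s-1}{m-1}.
\]
This gives the second inequality, and the first one when $s$ is large in terms of $\varepsilon$.

Suppose now that $s$ is bounded, and put $j=m-\max(\mu_1,\mu_1')\geq1$. If $j\geq3/b$, Roichman's bound gives $t\leq\max(e^{-3s/m},q^b)\leq1-s/m$. If $j<3/b$ we use Frobenius's formula. Up to the sign character, $\chi_\mu$ is one of finitely many polynomials in the numbers $X_i$ of $i$-cycles. This polynomial has degree $j$ when $X_i$ is given degree $i$, and it contains the monomial $X_1^j$. Therefore $t=1-js/m+O_\varepsilon(m^{-2})$, as required.

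This settles the case where $\sigma_P$ extends to $S_m$. Suppose next that $\sigma_P$ is one of the two halves of a self-conjugate $\mu$. Then $g$ is even. By \cite[2.5.13]{JK}, we have $t_P(g)=t$ unless the cycle lengths of $g$ are the diagonal hook lengths $h_i$ of $\mu$. In that case $s\geq m-1$ and $\chi_\mu(g)=\pm1$, so $\chi_\mu(1)\geq e^{cm}$ by Roichman's bound. The character of $\sigma_P$ at $g$ has absolute value at most $(\prod h_i)^{1/2}\leq m^{\sqrt m}$. So $t_P(g)$ is exponentially small, and both inequalities hold.

Suppose finally that $P=2.A_m$. It suffices to prove that
\[
t_P(g)\leq\min\big(1-c,\ 2^{-\lfloor s/12\rfloor}\big).
\]
The commutator of $g$ with a lift of a suitable $3$-cycle is a noncentral element of a subgroup $2.A_7$. All constituents of $\sigma_P$ on this subgroup are faithful, so Lemma \ref{lem:average} gives $t_P(g)\leq1-c$.

Next, choose $j=\lfloor s/12\rfloor$ disjoint sets of four points whose union is disjoint from its image under $g$. Let $H\subset P$ be the preimage of the product of their Klein groups. The preimage of a Klein group is a quaternion group, and lifts of even permutations with disjoint supports commute. So for $x\in H\setminus Z(P)$, the element $[g,x]$ is conjugate to its negative and has trace $0$. By Lemma \ref{lem:average}, $t_P(g)^2\leq4^{-j}$.
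\end{proof}

\end{document}
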